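# A short proof of Stapledon's theorem on local h-polynomials and KLS functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stapledon expressed the Kazhdan–Lusztig–Stanley (KLS) functions $f$, $g$ and $Z$ of the mapping cylinder of a strong formal subdivision in terms of its local $h$-polynomials. We prove this theorem, in its most general form, by reversing the coefficients of a single matrix product. No preliminary lemmas are needed. The kernel property and Stanley's inversion formula are the degenerate case of the same computation, and the symmetry of local $h$-polynomials is a consequence. We also prove the equivariant version.

## 1. Previous results and what is new

Stanley [St] introduced local $h$-polynomials and KLS functions. He proved the inversion formula $g\hat f=1$ for Eulerian posets [St, Corollary 8.3], and Proudfoot gave a short general proof of it [P1, Proposition 2.11]. Katz and Stapledon [KS] extended local $h$-polynomials, and their symmetry, to strong formal subdivisions.

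Stapledon [S2] showed that strong formal subdivisions correspond to ranked lower Eulerian posets $\Gamma$ with an element $q\ne\hat0$ that has a join with every element. The main theorem of [S1], Theorem 1.5, consists of four formulas relating the local $h$-polynomials $\ell$ to the KLS functions of $\Gamma$. Its general form is [S1, Theorem 3.10, Remark 3.11, Corollaries 3.13 and 3.15], and its equivariant form is [S1, Theorem 4.18].

The only earlier proof I know is Stapledon's. It first establishes the kernel property, the inversion formula, two factorizations of the kernel, the symmetry of $\ell$, and product rules for restrictions. It then treats $g$, $f$ and $Z$ in turn.

**What is new is the proof.** Let $e$ be the diagonal indicator matrix of $\{a\in\Gamma:a\ge q\}$. The four formulas all follow from one identity,
$$g\,e\,\hat f=e+\Delta\ell .$$
At the excluded value $q=\hat0$, this identity is Stanley's inversion formula. We therefore allow $q=\hat0$ and prove both results by one computation. It uses only the Euler relation in $\Gamma$ and the equations defining the kernel, $f$ and $g$.

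The computation is Proudfoot's proof of the inversion formula with $e$ inserted in the middle. The sum that appears is the classical one for a closure operator in the theory of Möbius functions [R]. Section 5 compares the proof with Stapledon's step by step.

## 2. Definitions and statement

Let $\Gamma$ be a finite *lower Eulerian* poset. This means that it has a least element $\hat0$ and a rank function $\rho$, and that for all $a,b\in\Gamma$,
$$\sum_{a\le c\le b}(-1)^{\rho(b)-\rho(c)}=\begin{cases}1&\text{if }a=b,\\0&\text{otherwise.}\end{cases}\tag{1}$$
Fix a *weak rank function*: integers $r(a,b)$ for $a\le b$, positive when $a<b$, with $r(a,c)+r(c,b)=r(a,b)$ for $a\le c\le b$.

**Matrices.** Let $\mathcal I$ be the ring of $\Gamma\times\Gamma$ matrices $p$ over $\mathbb C[t]$ such that $p(a,b)=0$ unless $a\le b$, and $\deg p(a,b)\le r(a,b)$ for $a\le b$. (Complex coefficients are allowed for the sake of Section 4.) This ring has two commuting involutive automorphisms,
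$$\bar p(a,b;t)=t^{r(a,b)}p(a,b;t^{-1}),\qquad \hat p(a,b)=(-1)^{\rho(b)-\rho(a)}p(a,b).$$

Call $p\in\mathcal I$ *small* if $\deg p(a,b)<r(a,b)/2$ for all $a<b$. Products of small matrices are small because $r$ is additive. Write $p_<$ for the matrix obtained by keeping, in each $p(a,b)$, only the terms of degree less than $r(a,b)/2$.

**KLS functions.** Fix $\kappa\in\mathcal I$ with
$$\kappa(a,a)=1,\qquad \kappa(a,c)\kappa(c,b)=\kappa(a,b)\quad(a\le c\le b),\qquad \bar\kappa=\hat\kappa.\tag{2}$$
In [S1], such a $\kappa$ is called multiplicative and rank alternating. The main example is the *Eulerian kernel*, where $r(a,b)=\rho(b)-\rho(a)$ and $\kappa(a,b)=(t-1)^{r(a,b)}$.

The *KLS functions* are small matrices $f,g$, with all diagonal entries equal to $1$, such that
$$\bar f=\kappa f,\qquad \bar g=g\kappa.\tag{3}$$
The *$Z$-function* is $Z=g\kappa f=\bar gf$.

Over $\mathbb Z[t]$, exactly one such pair $f,g$ exists provided that $\kappa\bar\kappa=1$ [P1, Theorem 2.2]. This condition is the case $q=\hat0$ of (5) below, whose proof does not involve $f$ or $g$. The citation serves only to define $f$ and $g$: our proof applies to any such pair.

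**Local $h$-polynomials.** Let $q\in\Gamma$ be *join-admissible*, meaning that $a\vee q$ exists for every $a\in\Gamma$. Put
$$Y=\{a:a\ge q\},\qquad X=\Gamma\smallsetminus Y,\qquad \sigma(x)=x\vee q,\qquad \rho_X=\rho|_X,\qquad \rho_Y=\rho|_Y-1 .$$
For $q\neq\hat0$, the map $\sigma:X\to Y$ is the strong formal subdivision corresponding to $(\Gamma,\rho,q)$ in [S1, S2]. For $q=\hat0$, the set $X$ is empty.

Let $K$ be the matrix with $K(x,\sigma(x))=\kappa(x,\sigma(x))$ for $x\in X$, and all other entries zero. As in [S1, Definition 3.1], the matrices of $h$-polynomials and local $h$-polynomials are defined by $(t-1)h=gK$ and $\ell=hg^{-1}$. We abbreviate Stapledon's $\Delta\ell$ to $D$. By definition,
$$D=\big((1-t)\ell\big)_<=\big(-gKg^{-1}\big)_< .\tag{4}$$
Since $X$ is a lower order ideal and $Y$ is an upper order ideal, $\ell$ and $D$ vanish outside $X\times Y$.

**Theorem 1** (Stapledon). *Let $x\in X$ and $y\in Y$ with $\sigma(x)\le y$. Let $x'$ range over $X\cap[x,y]$ and let $y'$ range over $Y\cap[x,y]$. Then*
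$$\begin{aligned}
\text{(a)}\quad D(x,y)&=\sum_{y'}(-1)^{\rho_Y(y)-\rho_Y(y')}\,g(x,y')\,f(y',y),\\
\text{(b)}\quad g(x,y)&=\sum_{y'}D(x,y')\,g(y',y),\\
\text{(c)}\quad f(x,y)&=\sum_{x'}(-1)^{\rho_Y(y)-\rho_X(x')}\,f(x,x')\,D(x',y),\\
\text{(d)}\quad Z(x,y)&=\sum_{x'}(-1)^{\rho_Y(y)-\rho_X(x')}\,Z(x,x')\,D(x',y)+\sum_{y'}\bar D(x,y')\,Z(y',y).
\end{aligned}$$
*Moreover,* (e) *$\ell(x,y)$ is a polynomial, and $\ell(x,y;t)=t^{r(x,y)-1}\ell(x,y;t^{-1})$.*

In [S1], the restrictions of $f,g,Z$ to $X$ and $Y$ are written $f_X$, $g_Y$, and so on. For the Eulerian kernel, $r(x,y')=\rho_Y(y')-\rho_X(x)+1$, and (a)–(d) are exactly [S1, Theorem 1.5].

## 3. Proof of Theorem 1

Let $e$ be the diagonal matrix with entries $1$ on $Y$ and $0$ on $X$. It is small, and $\bar e=\hat e=e$.

An element $c$ lies above both $a$ and $q$ exactly when $c\ge a\vee q$. So (2) gives
$$(\kappa e\hat\kappa)(a,b)=\kappa(a,b)\sum_{a\vee q\le c\le b}(-1)^{\rho(b)-\rho(c)}.$$
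By (1), this equals $\kappa(a,b)$ if $b=a\vee q$, and $0$ otherwise. That is,
$$\kappa e\hat\kappa=e+K.\tag{5}$$
Put $P=ge\hat f$. By (3) and (5),
$$\bar P=g\kappa\,e\,\hat\kappa\hat f=P+gK\hat f.\tag{6}$$
The matrix $P$ is small and has diagonal $e$. Thus, for $a<b$, all terms of $P(a,b)$ have degree below $r(a,b)/2$, and all terms of $\bar P(a,b)$ have degree above it. Truncating (6) therefore gives
$$P-e=\big(-gK\hat f\big)_< .\tag{7}$$

For $q=\hat0$ we have $e=1$ and $K=0$, so (7) says that $\hat f=g^{-1}$. Since $f$ and $g$ do not depend on $q$, we can substitute this into (7) for any $q$. By (4),
$$\boxed{P=ge\hat f=geg^{-1}=e+D.}\tag{8}$$
Using $f\hat g=1$, which is the hat of $\hat fg=1$, we obtain
$$Pg=ge,\qquad f\hat P=ef,\qquad Z\hat P=\bar g\,e\,f=\bar PZ.\tag{9}$$

Now substitute $P=e+D$ and take $(x,y)$ entries. For any matrix $p$ we have $(pe)(x,y)=p(x,y)$ and $(ep)(x,y)=0$. Also $-\hat D(x',y)=(-1)^{\rho_Y(y)-\rho_X(x')}D(x',y)$. Hence (8) gives (a), and the three equations in (9) give (b), (c) and (d).

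Finally, (6) now reads $(t-1)\ell=\bar D-D$. Write $n=r(x,y)$ and $D(x,y)=\sum_{i<n/2}d_it^i$. Then
$$\ell(x,y)=\sum_{i<n/2}d_i\,(t^i+t^{i+1}+\dots+t^{n-1-i}),\tag{10}$$
which gives (e). ∎

## 4. The equivariant version

We use Stapledon's idea of evaluating characters. Let a finite group $W$ act on the poset $\Gamma$, fixing $q$ and preserving $r$. Assume, as in [S1], that every fixed subposet $\Gamma^w$ is lower Eulerian. Give $\Gamma^w$ its own rank function, and use the restriction of $r$ as its weak rank function. Subscripts on $W$ denote pointwise stabilizers, and $R(\cdot)$ denotes the complex representation ring.

An element $p$ of the equivariant incidence algebra $\mathcal I^W$ of [P2] assigns to each $a\le b$ a polynomial $p(a,b)\in R(W_{a,b})[t]$ of degree at most $r(a,b)$. Write $p_w(a,b)\in\mathbb C[t]$ for its character value at $w\in W_{a,b}$. These values are required to satisfy
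$$p_{vwv^{-1}}(va,vb)=p_w(a,b)\qquad(v\in W).$$
Each $p_w$ is a matrix indexed by $\Gamma^w$, and these matrices together determine $p$. The product is
$$(pp')(a,b)=\sum_{a\le c\le b}\frac{|W_{a,c,b}|}{|W_{a,b}|}\operatorname{Ind}_{W_{a,c,b}}^{W_{a,b}}\big(p(a,c)\,p'(c,b)\big),$$
where both factors are first restricted to $W_{a,c,b}$.

Following [S1], define the hat on $\mathcal I^W\otimes\mathbb C$ by $(\hat p)_w=\widehat{p_w}$, and let $\kappa\in\mathcal I^W$ be such that every $\kappa_w$ satisfies (2). All other objects are defined by the formulas of Section 2. The pair $f,g$ exists and is unique when $\kappa\bar\kappa=1$ [P2, Theorem 3.1], and we check this condition below. Write $p|_{X/Y}$ for $p$ with its entries outside $X\times Y$ set to zero.

**Theorem 2** (Stapledon). *In this setting,*
$$D=g|_{X/Y}\,\hat f,\qquad g|_{X/Y}=Dg,\qquad f|_{X/Y}=-f\hat D,\qquad Z|_{X/Y}=-Z\hat D+\bar DZ .$$
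*Moreover, $\ell(x,y)$ lies in $R(W_{x,y})[t]$ and has the symmetry* (e).

Since $D$ is supported on $X\times Y$, the factors to the left of $\hat D$ may be restricted to $X$, and those to the right of $D$ or $\bar D$ to $Y$, as in [S1].

*Proof.* We first check that $(pp')_w=p_wp'_w$. Fix $a\le b$ in $\Gamma^w$ and put $H=W_{a,b}$. For $c\in[a,b]$ and $u\in H$, let $\phi_c(u)=p_u(a,c)p'_u(c,b)$ if $uc=c$, and $\phi_c(u)=0$ otherwise. Then $\phi_c(v^{-1}wv)=\phi_{vc}(w)$ for $v\in H$. Frobenius's formula for an induced character gives
$$(pp')_w(a,b)=\frac1{|H|}\sum_{v\in H}\sum_{c\in[a,b]}\phi_{vc}(w)=\sum_{c\in[a,b]}\phi_c(w)=(p_wp'_w)(a,b).$$

By (5) with $q=\hat0$, we have $\kappa_w\bar\kappa_w=1$ for all $w$. Hence $\kappa\bar\kappa=1$, so $f$ and $g$ exist. The matrices $f_w,g_w$ are small, have diagonal $1$, and satisfy (3) for $\kappa_w$.

If $w$ fixes $a$, then it fixes $a\vee q$. So $q$ is join-admissible in $\Gamma^w$, and $K_w$, $D_w$, $Z_w$ are the matrices that Section 2 attaches to $\Gamma^w$. The four identities, evaluated at $w$, are therefore (a)–(d) for $\Gamma^w$. In the same way, $(t-1)\ell=\bar D-D$. Thus (10) holds with $d_i\in R(W_{x,y})$, which proves the last statement. ∎

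## 5. Comparison with the original proof

Both proofs use the standard Kazhdan–Lusztig comparison of low and high degrees. Stapledon applies it to $g|_{X/Y}\,g^{-1}$, which equals our $P-e$. The saving comes from keeping the diagonal $e$ and from starting with $\hat f$ in place of $g^{-1}$. The reversal can then be computed directly from (3), before anything else is known.

| Step in [S1] | Here |
|---|---|
| $\kappa$ is a kernel (Lemma 2.15) | The case $q=\hat0$ of (5) |
| Inversion formula (Lemma 2.14) | The case $q=\hat0$ of (7) |
| First factorization of the kernel (Lemma 3.22) | Replaced by (5) |
| Second factorization, using the alternating sums over fibres of $\sigma$ (Lemma 3.22) | Not needed |
| Polynomiality, degree bound and symmetry of $\ell$ (Lemma 2.6, Remark 3.2, Proposition 3.7) | Not needed as input; they follow from (10) |
| Product rules for restrictions (Lemma 3.23) | Not needed |
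| Separate derivations for $g$, $f$ and $Z$ | The line (9) |

## 6. Two by-products

**Joins.** Write $e_q$ and $P_q$ to show the dependence on $q$. If $q$ and $q'$ are join-admissible, then so is $q\vee q'$, and $e_qe_{q'}=e_{q\vee q'}$. Conjugating by $g$ and using (8) gives
$$P_qP_{q'}=P_{q\vee q'}.$$

For example, let $\Gamma$ be the face lattice of a polytope, with the Eulerian kernel, and let $q$ be a nonempty face $F$. For each face $G\supseteq F$, formula (b) reads
$$g(G)=\sum_{F\subseteq E\subseteq G}D(\varnothing,E)\,g(G/E).$$
This is the recursion that defines the relative $g$-polynomials of Braden and MacPherson [BM, Proposition 2]. So $g(G,F)=D(\varnothing,G)$, which is [S1, Corollary 1.6]. The join rule adds that $g(G,F)$ is the $(\varnothing,G)$ entry of $\prod_vP_v$, where $v$ runs over the vertices of $F$.

**Weaker hypotheses.** The Euler relation, multiplicativity and the existence of joins were used only to prove (5). Suppose instead that $\kappa$ is any matrix in $\mathcal I$ with diagonal $1$ and $\bar\kappa=\hat\kappa=\kappa^{-1}$, and that $Y$ is any upper order ideal. Take (5) as the definition of $K$. Then
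$$K=(\kappa e-e\kappa)\hat\kappa=\kappa|_{X/Y}\,\hat\kappa$$
is supported on $X\times Y$, and it vanishes when $Y=\Gamma$. So the same proof gives (a)–(e) for all $x\le y$ with $x\in X$ and $y\in Y$.

For a Bruhat interval with its $R$-polynomials, the $X\times Y$ entries of $K$ are, up to sign and normalization, the relative $R$-polynomials of Barkley and Gaetz [BG], which generalize those of Gurevich and Wang.
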